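\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1.2in,bottom=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\usepackage[noabbrev,capitalize,nameinlink]{cleveref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\rand}{\operatorname{rand}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cG}{\mathcal G}

\title{Every $K_4$-free graph has a common blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph $H$ is common if the random $2$-coloring of the edges of a large complete graph asymptotically minimizes the number of monochromatic copies of $H$. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason proved in 1996 that no common graph contains $K_4$. We show that $K_4$ is the only obstruction: if $F$ is $K_4$-free, then replacing the two ends of any edge of $F$ by sufficiently large sets of twins produces a common graph. For $k\ge 3$ colors the same holds with $K_3$ in place of $K_4$. This determines the subgraphs of $k$-common graphs for every $k$.

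We also prove a counterpart for inducibility. Jain, Michelen and Wei used clique terms to show that the binomial random graph never maximizes an induced density. For partially specified graphs, and up to adding triangle-free components, such terms are again the only obstruction.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a finite graph with $v(H)$ vertices and $e(H)\ge1$ edges, and let $k\ge2$. If the edges of $K_N$ are colored independently and uniformly with $k$ colors, a given copy of $H$ is monochromatic with probability $k^{1-e(H)}$. We call $H$ \emph{$k$-common} if no coloring does asymptotically better, that is, if in every $k$-coloring of the edges of $K_N$ at least a $k^{1-e(H)}-o(1)$ fraction of the copies of $H$ are monochromatic. A $2$-common graph is called \emph{common}.

Goodman \cite{Goodman} showed that the triangle is common. Erd\H{o}s \cite{Erdos} conjectured that all cliques are common, and Burr and Rosta \cite{BR} that all graphs are. Thomason \cite{Thomason} disproved the first conjecture, and Sidorenko \cite{Sidorenko} independently disproved the second. Jagger, \v{S}\v{t}ov\'{\i}\v{c}ek and Thomason \cite{JST} then proved that a single copy of $K_4$ makes a graph uncommon, whatever the rest of the graph may be. Cummings and Young \cite{CY} showed that a triangle has the same effect for three colors. More recently, Jain, Michelen and Wei \cite{JMW} extended the construction of \cite{JST} to prove that $G(n,p)$ never maximizes the induced density of a graph on at least three vertices among graphs of edge density $p$, answering a question of Liu, Mubayi and Reiher \cite{LMR}. In each of these three theorems the random construction loses for the same reason: in the expansion around it, a term indexed by a clique can be made to dominate, with the wrong sign.

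Is there any other subgraph that rules out the random construction? Known examples of common graphs leave a wide gap. The first common graph of chromatic number four was found by Hatami, Hladk\'y, Kr\'al', Norine and Razborov \cite{HHKNR} using flag algebras. Several tripartite families, including the octahedron, are treated in \cite{GLLV}, and even five-vertex graphs have called for individual arguments \cite{Chen}. Kr\'al', Noel, Norin, Volec and Wei \cite{KNNVW} constructed connected non-bipartite $k$-common graphs. The result closest to ours is due to Kr\'al', Volec and Wei \cite{KVW}, who obtained connected $k$-common graphs of arbitrary chromatic number by attaching a large complete bipartite graph to a graph of large girth. Ko and Lee \cite{KL} showed that common graphs can have large chromatic number and large connectivity simultaneously.

We show that there is no other obstruction. A \emph{blow-up} of a graph $F$ is obtained by replacing each vertex by a non-empty independent set and each edge by a complete bipartite graph. Given an edge $uv$ of $F$, let $F_{m,n}$ be the blow-up in which $u$ is replaced by $m$ vertices, $v$ is replaced by $n$ vertices, and all other vertices are left alone.

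\begin{theorem}\label{thm:main}
Let $F$ be a graph with an edge $uv$ and let $k\ge2$. There is $m_0=m_0(F,k)$ such that the following hold for all $m,n\ge m_0$.
\begin{enumerate}
\item If $k=2$, then $F_{m,n}$ is common if and only if $F$ is $K_4$-free.
\item If $k\ge3$, then $F_{m,n}$ is $k$-common if and only if $F$ is triangle-free.
\end{enumerate}
\end{theorem}

The ``only if'' statements are the known obstructions above. The ``if'' statements give their converse in a strong form.

\begin{corollary}\label{cor:main}
Let $F$ be a graph with at least one edge, and let $k\ge2$ and $s\ge1$. The following are equivalent.
\begin{enumerate}
\item $F$ is $K_4$-free (if $k=2$) or triangle-free (if $k\ge3$).
\item $F$ is a subgraph of a $k$-common graph.
\item $F$ has a $k$-common blow-up in which every class has at least $s$ vertices.
\item $F$ is an induced subgraph of an $s$-connected $k$-common graph.
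\end{enumerate}
\end{corollary}

Blowing up does not change the chromatic number, so taking $F$ connected, triangle-free and highly chromatic recovers the existence theorems of \cite{KNNVW,KVW,KL} quoted above. Taking $F=K_{a,1,1}$ shows that the complete tripartite graph $K_{a,m,n}$ is common whenever $m$ and $n$ are large in terms of $a$.

\cref{thm:main} should also be compared with the theorem of Conlon and Lee \cite{CL} that every bipartite graph has a blow-up satisfying Sidorenko's conjecture. A graph satisfies that conjecture exactly when it is $k$-common for all $k$ \cite{KNNVW}. Thus the graphs that can be repaired by blowing up are the $K_4$-free graphs for two colors, the triangle-free graphs for a fixed larger number of colors, and the bipartite graphs for all numbers of colors at once. By the recently announced counterexample to Sidorenko's conjecture \cite{OpenAI}, some repair is needed even for bipartite graphs.

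We prove a stronger statement, which says that the random coloring is the unique minimizer and is stable. A \emph{kernel} is a bounded symmetric measurable function $U:[0,1]^2\to\mathbb R$, and a \emph{graphon} is a kernel with values in $[0,1]$. Write
\[
t(H,U):=\int_{[0,1]^{V(H)}}\prod_{ij\in E(H)}U(x_i,x_j)\,d\mathbf x,
\qquad
\gamma(U):=t(P_2,U)+t(C_4,U),
\]
where $P_j$ is the path with $j$ edges. Both summands of $\gamma(U)$ are non-negative, and $\gamma(U)=0$ only if $U=0$ almost everywhere. A \emph{$k$-coloring} is a tuple $(W_1,\dots,W_k)$ of graphons with sum $1$. We always associate with it
\[
f_c:=kW_c,\qquad U_c:=f_c-1,\qquad \gamma:=\frac1k\sum_{c=1}^k\gamma(U_c).
\]
Note that $\sum_cU_c=0$. It is standard (see \cite{KNNVW}) that $H$ is $k$-common if and only if $\frac1k\sum_c t(H,f_c)\ge1$ for every $k$-coloring.

\begin{theorem}\label{thm:graphon}
Let $F$ be a graph with an edge $uv$. Suppose that either $k=2$ and $F$ is $K_4$-free, or $k\ge3$ and $F$ is triangle-free. There is $m_0$ such that for all $m,n\ge m_0$ and every $k$-coloring,
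\begin{equation}\label{eq:goal}
\frac1k\sum_{c=1}^k t(F_{m,n},f_c)\ge 1+\gamma .
\end{equation}
\end{theorem}

One step of the proof uses compactness, so we obtain no explicit value of $m_0$. We also do not decide whether large \emph{balanced} blow-ups of $K_4$-free graphs are common.

Finally, we return to the inducibility problem of \cite{JMW}. A \emph{pattern} $P$ is a graph whose edges are split into a set $E_+$ of required edges and a set $E_-$ of forbidden edges. Its density in a graphon $W$ is
\[
\rho_P(W):=\int\prod_{ij\in E_+}W(x_i,x_j)\prod_{ij\in E_-}\bigl(1-W(x_i,x_j)\bigr)\,d\mathbf x .
\]
Maximizing this is the semi-inducibility problem \cite{BGHKS,BLMPV}; induced densities are the case where the underlying graph is complete. Put $\rand(P,p):=p^{|E_+|}(1-p)^{|E_-|}$. We say that $G(n,p)$ is \emph{optimal} for $P$ if $\rho_P(W)\le\rand(P,p)$ for every graphon with $\iint W=p$. For $\ell\ge3$ let
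\[
s_\ell(P,p):=\sum_{K}p^{-|E(K)\cap E_+|}\,(p-1)^{-|E(K)\cap E_-|},
\]
where $K$ runs over the $\ell$-vertex cliques of the underlying graph.

\begin{theorem}\label{thm:inducer}
Let $P$ be a pattern and let $p\in(0,1)$. There is a triangle-free pattern $T$ such that $G(n,p)$ is optimal for the disjoint union $P\sqcup T$ if and only if $s_\ell(P,p)=0$ for every $\ell\ge3$. In that case $T$ can be chosen so that $W\equiv p$ is the unique maximizer.
\end{theorem}

For a complete pattern on $\ell\ge3$ vertices, $s_\ell$ has a single non-zero term, and this is the obstruction found in \cite{JMW}.

\subsection{Overview of the proof}
The starting point is an inequality going back to Lov\'asz \cite{Lovasz}: for uniformly bounded kernels $U$, we have $t(G,U)=O(\gamma(U))$ for every non-complete graph $G$ without isolated vertices. When $t(F,1+U_c)$ is expanded, only cliques can therefore contribute more than $O(\gamma)$. The edge terms cancel when we sum over the colors, and for two colors so do the triangle terms. Under our hypotheses, $F$ thus fails to be $k$-common by at most $O(\gamma)$. This idea already suffices for \cref{thm:inducer}.

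To pay for the deficit we use a large complete bipartite graph and treat small and large $\gamma$ separately, a strategy taken from \cite{KNNVW,KVW}. The difficulty is that the boundary between the two cases must be fixed before $m$ and $n$ are chosen. We cannot expand $t(F_{m,n},1+U_c)$, since it has too many error terms. Moreover, the complete bipartite graph is now tied to the rest of $F$ at every one of its vertices, possibly through many triangles.

Instead, we fix the positions of the vertices other than $u$ and $v$ and count copies of $K_{m,n}$ between two common neighborhoods. By Jensen's inequality it is enough to find a gain, on average, in the density of $K_{2,r}$ between these neighborhoods for one fixed $r$. The edge density between the neighborhoods may be too low, which costs $O(r\gamma)$. We show that the fluctuations of degrees and codegrees gain a constant multiple of $r^2\gamma$. The main point is that the neighborhoods inherit a constant fraction of the irregularity $\gamma$ of the whole coloring. We deduce this from the convexity of the Schatten $4$-norm. Choosing $r$ large settles the case of small $\gamma$.

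When $\gamma$ is bounded below, Ramsey's theorem gives a color containing a copy of $F$ whose edge $uv$ has density above $1/k$. Blowing up that copy gains a factor exponential in $mn$ at a cost exponential in $m+n$.

\subsection{Organization of the paper}
In \cref{sec:warm-up} we prove the basic estimate and, as a warm-up, \cref{thm:inducer}. In \cref{sec:main} we prove \cref{thm:graphon}, \cref{thm:main} and \cref{cor:main}, assuming the gain for $K_{2,r}$ (\cref{prop:key}). That proposition is proved in \cref{sec:key}.

\section{Cliques in the expansion around the random graph}\label{sec:warm-up}

\subsection{Non-complete graphs are negligible}
For a kernel $U$ and $\ell\ge1$, define
\[
g_\ell(x_1,\dots,x_\ell):=\int_0^1\prod_{i=1}^\ell U(x_i,y)\,dy .
\]
This is the function produced by integrating out a vertex of degree $\ell$. The following lemma is essentially contained in \cite{Lovasz}; see \cite{CHL} for related estimates for common graphs.

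\begin{lemma}\label{lem:basic}
Let $|U|\le1$. Then $\|g_1\|_2^2=t(P_2,U)$, and $\|g_\ell\|_2^2\le t(C_4,U)$ for $\ell\ge2$. If $G$ has no isolated vertices and is not complete, then $|t(G,U)|\le\gamma(U)$.
\end{lemma}

\begin{proof}
The first identity is the definition of $t(P_2,U)$. For $\ell\ge 2$ we have $\|g_\ell\|_2^2=\iint g_2^\ell\le\iint g_2^2=t(C_4,U)$, since $|g_2|\le1$. For the last claim, choose two non-adjacent vertices of $G$, of degrees $\ell$ and $\ell'$. Integrate them out, bound the remaining factors by $1$, and apply Cauchy--Schwarz. This gives $|t(G,U)|\le\|g_\ell\|_2\|g_{\ell'}\|_2\le\gamma(U)$.
\end{proof}

By rescaling, the same bounds hold for $|U|\le k$, up to factors depending only on $k$ and on $\ell$ or $G$. We use them in this form for the kernels $U_c$.

\begin{corollary}\label{cor:average}
Suppose that $k=2$ and $G$ is $K_4$-free, or that $G$ is triangle-free. Then every $k$-coloring satisfies $\frac1k\sum_c t(G,f_c)=1+O_{G,k}(\gamma)$.
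\end{corollary}

\begin{proof}
Let $\Delta(G)$ be the number of triangles in $G$. Expanding the product over the edges and applying \cref{lem:basic},
\[
t(G,1+U_c)=1+e(G)\,t(K_2,U_c)+\Delta(G)\,t(K_3,U_c)+O(\gamma).
\]
The edge terms sum to zero because $\sum_cU_c=0$. If $k=2$, then $U_2=-U_1$, so the triangle terms also sum to zero. Otherwise $\Delta(G)=0$.
\end{proof}

The same expansion shows why triangles must be excluded for more colors.

\begin{fact}[\cite{JST,CY}]\label{fact:obstructions}
A graph containing $K_4$ is not common. For $k\ge3$, a graph containing a triangle is not $k$-common.
\end{fact}

The first statement is the theorem of \cite{JST}. For the second, let $\phi:[0,1]\to\{\pm1\}$ have mean zero, and take $U_c(x,y)=\eps\lambda_c\phi(x)\phi(y)$ with $\lambda=(1,1,-2,0,\dots,0)$. All terms with a vertex of degree one vanish, so $\frac1k\sum_ct(H,f_c)=1-\frac6k\Delta(H)\eps^3+O(\eps^4)$. This is less than $1$ for small $\eps>0$.

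\subsection{Proof of \texorpdfstring{\cref{thm:inducer}}{the theorem on inducers}}
Put $q=1-p$. For any pattern $P$ we have an expansion
\begin{equation}\label{eq:pattern}
\frac{\rho_P(p+U)}{\rand(P,p)}=1+\sum_G s_G\,t(G,U),
\end{equation}
where $G$ runs over finitely many non-empty unlabeled graphs without isolated vertices, and $s_{K_\ell}=s_\ell(P,p)$ for $\ell\ge3$.

Suppose first that $s_\ell(P,p)=0$ for all $\ell\ge3$. Let $W=p+U$ be a graphon with $\iint U=0$. No clique contributes to \eqref{eq:pattern}, so \cref{lem:basic} gives
\[
\rho_P(W)\le\rand(P,p)\,e^{C\gamma(U)}
\]
for some $C=C(P,p)$. Let $T_1$ be the two-edge path with one required and one forbidden edge. Let $T_2$ be the $4$-cycle with three required edges and one forbidden edge. Direct expansion gives
\begin{align*}
\rho_{T_1}(W)&=pq-t(P_2,U),\\
\rho_{T_2}(W)&=p^3q+(2pq-2p^2)\,t(P_2,U)+(q-3p)\,t(P_3,U)-t(C_4,U)\\
&\le p^3q+4t(P_2,U)-t(C_4,U).
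\end{align*}
Here we used $|t(P_3,U)|=\left|\iint g_1(x)U(x,y)g_1(y)\right|\le t(P_2,U)$. Let $T_0$ be the disjoint union of $T_2$ and $\lceil5/p^2\rceil$ copies of $T_1$. Using $1+x\le e^x$ on each component,
\[
\frac{\rho_{T_0}(W)}{\rand(T_0,p)}\le\exp\left(\frac{4t(P_2,U)-t(C_4,U)}{p^3q}-\frac{5\,t(P_2,U)}{p^3q}\right)\le e^{-\gamma(U)} .
\]
If $T$ consists of $\lceil C\rceil+1$ copies of $T_0$, then $\rho_{P\sqcup T}(W)\le\rand(P\sqcup T,p)\,e^{-\gamma(U)}$. This proves optimality and uniqueness.

The converse is the argument of \cite[Section~3]{JMW}, which we recall. It uses two constructions from there:
\begin{itemize}
\item a kernel $B$ with $|B|\le1$, $\int B(x,y)\,dy=0$ for almost all $x$, and $t(K_j,B)\ne0$ for all $j\ge3$;
\item for each $j\ge3$, a kernel $Y_j$ with $|Y_j|\le1$ and $t(K_j,Y_j)<-|t(G,Y_j)|$ for every non-complete graph $G$ of minimum degree at least two.
\end{itemize}
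Suppose that $s_\ell(P,p)\neq0$ for some $\ell\ge3$. Adding a triangle-free $T$ does not change this number. Consider \eqref{eq:pattern} for $P\sqcup T$, and let $\mathcal H$ be the set of graphs $G$ of minimum degree at least two with $s_G\ne0$. It contains $K_\ell$. Distinct cliques have distinct numbers of edges, so for a suitable $\lambda<1$ close to $1$, the function $G\mapsto|t(G,\lambda Y_\ell)|$ has a positive maximum on $\mathcal H$ that is attained only at one clique $K_j$. Choose $Y\in\{1,Y_j\}$ with $s_{K_j}t(K_j,B)t(K_j,Y)>0$, and set
\[
U=\min(p,q)\cdot B\otimes(\lambda Y_\ell)^{\otimes 2N}\otimes Y .
\]
Densities are multiplicative under tensor products. Hence all terms with a vertex of degree one vanish, and in particular $\iint U=0$. For large $N$, the term $K_j$ is positive and outweighs all other terms of the sum. So $G(n,p)$ is not optimal for $P\sqcup T$. \qed

\section{Proof of \texorpdfstring{\cref{thm:graphon}}{the main theorem}}\label{sec:main}

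For the rest of the paper, fix $F$, $uv$ and $k$ as in \cref{thm:graphon}. \emph{All implied constants depend only on $F$ and $k$.} Let $S=V(F)\setminus\{u,v\}$, and let $N_u$ and $N_v$ be the sets of neighbors of $u$ and $v$ in $S$.

Consider a $k$-coloring and a color $c$, and write $f=f_c$ and $U=U_c$. For $z\in[0,1]^S$ define
\[
w:=\prod_{ij\in E(F[S])}f(z_i,z_j),\qquad
a(x):=\prod_{i\in N_u}f(x,z_i),\qquad
b(y):=\prod_{i\in N_v}f(y,z_i),
\]
and put $\alpha:=\int a$ and $\beta:=\int b$. These quantities depend on $(c,z)$, which we suppress, and they all take values in $[0,\Lambda]$ with $\Lambda:=k^{e(F)}$. If $\alpha\beta>0$, let $\mu$ and $\nu$ be the probability measures with densities $a/\alpha$ and $b/\beta$, and set
\[
\tau_{m,n}:=\int\prod_{i=1}^m\prod_{j=1}^n f(x_i,y_j)\,d\mu^m(\mathbf x)\,d\nu^n(\mathbf y).
\]
If $\alpha\beta=0$, set $\tau_{m,n}:=0$. Then
\begin{equation}\label{eq:formula}
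t(F_{m,n},f)=\int w\,\alpha^m\beta^n\,\tau_{m,n}\,dz .
\end{equation}
Applying Jensen's inequality once on each side of the complete bipartite graph gives
\begin{equation}\label{eq:jensen}
\tau_{m,n}\ge\tau_{m',n'}^{\,mn/(m'n')}\qquad\text{for } m\ge m'\ge1,\ n\ge n'\ge1 .
\end{equation}

\subsection{Colorings close to random}
Let $\cG_c$ be the set of $z$ for which $|\alpha-1|\le1/2$ and $|\beta-1|\le1/2$. For a function $\Phi$ of $(c,z)$, write
\[
\av{\Phi}:=\frac1k\sum_{c=1}^k\int_{\cG_c}w\,\Phi\,dz .
\]

\begin{lemma}\label{lem:good}
For every color, $\int\bigl((\alpha-1)^2+(\beta-1)^2\bigr)\,dz=O(\gamma)$, and the complement of $\cG_c$ has measure $O(\gamma)$. Moreover,
\[
\av1=1+O(\gamma),\qquad\av{\alpha-1}=O(\gamma),\qquad\av{\beta-1}=O(\gamma).
\]
\end{lemma}

\begin{proof}
We have $\alpha-1=\sum_{\emptyset\ne I\subseteq N_u}g_{|I|}(z_I)$, and similarly for $\beta$. The first claim follows from \cref{lem:basic}, and the second from Markov's inequality. The integrals of $w$, $w\alpha$ and $w\beta$ over all $z$ are the densities in $f$ of $F[S]$, $F-v$ and $F-u$. By \cref{cor:average}, each averages to $1+O(\gamma)$ over the colors. The integrands are bounded, so restricting to $\cG_c$ changes these averages by $O(\gamma)$.
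\end{proof}

The heart of the argument is the next proposition, which is proved in \cref{sec:key}.

\begin{proposition}\label{prop:key}
There are an integer $r\ge2$ and $\delta>0$, depending only on $F$ and $k$, such that every $k$-coloring with $\gamma\le\delta$ satisfies $\av{\tau_{2,r}}\ge\av1+\gamma$.
\end{proposition}

It yields \eqref{eq:goal} in a neighborhood of the random coloring that does not shrink as $m$ and $n$ grow.

\begin{lemma}\label{lem:near}
There are $\delta>0$ and $m_1$ such that \eqref{eq:goal} holds whenever $\gamma\le\delta$ and $m,n\ge m_1$.
\end{lemma}

\begin{proof}
Take $r$ and $\delta$ from \cref{prop:key}, decreasing $\delta$ so that $\av1\ge1/2$. Let $m,n$ be large, and put
\[
\theta=\frac{mn}{2r},\qquad\lambda=\frac m{\theta-1},\qquad\lambda'=\frac n{\theta-1}.
\]
Then $\theta\ge2$, $\lambda\le4r/n\le1$ and $\lambda'\le4r/m\le1$. By \eqref{eq:formula}, \eqref{eq:jensen} and H\"older's inequality,
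\begin{equation}\label{eq:holder}
\frac1k\sum_ct(F_{m,n},f_c)\ge\av{\alpha^m\beta^n\tau_{2,r}^\theta}\ge\frac{\av{\tau_{2,r}}^\theta}{\av{\alpha^{-\lambda}\beta^{-\lambda'}}^{\theta-1}} .
\end{equation}
On $\cG_c$, Taylor's theorem gives
\[
\alpha^{-\lambda}\beta^{-\lambda'}=1-\lambda(\alpha-1)-\lambda'(\beta-1)+O\Bigl((\lambda+\lambda')\bigl((\alpha-1)^2+(\beta-1)^2\bigr)\Bigr).
\]
By \cref{lem:good}, it follows that $\av{\alpha^{-\lambda}\beta^{-\lambda'}}=\av1+O((\lambda+\lambda')\gamma)$. This is at most $\av1+\gamma/2$ if $m_1$ is large enough. By \cref{prop:key} and Bernoulli's inequality, the right side of \eqref{eq:holder} is at least
\[
\bigl(\av1+\gamma\bigr)\left(1+\frac{\gamma/2}{\av1+\gamma/2}\right)^{\theta-1}\ge\av1+\gamma+\frac{(\theta-1)\gamma}2 .
\]
Since $\av1=1+O(\gamma)$, this is at least $1+\gamma$ once $m_1$, and hence $\theta$, is large enough.
\end{proof}

\subsection{Colorings far from random}
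We first treat a single coloring. The idea that large blow-ups are governed by the densest location of the underlying graph also appears in \cite{SY}.

\begin{lemma}\label{lem:fixed}
For every $k$-coloring with $\gamma>0$, there are a color $c$ and an integer $r\ge1$ such that $t(F_{r,r},f_c)>2\Lambda^{2r+1}$.
\end{lemma}

\begin{proof}
Since $\sum_cf_c=k$ and $\gamma>0$, some $f_{c_0}$ exceeds $1$ on a set of positive measure. Let $N$ be such that every $(k+1)$-coloring of the edges of $K_N$ contains a monochromatic clique on $v(F)$ vertices. The set of tuples $(y,x_1,\dots,x_N)$ with $f_{c_0}(x_i,y)>1$ for all $i$ has positive measure. Choose such a tuple of distinct points of $(0,1)$ in which every pair is a Lebesgue point of every $f_c$.

Label each pair $x_ix_j$ with a color $c$ satisfying $f_c(x_i,x_j)>1$ if there is one. Otherwise give it the label $0$; in that case $f_c(x_i,x_j)=1$ for every $c$. Take a monochromatic clique on $v(F)$ vertices. If its label is $0$, replace one of its points by $y$ and let $c=c_0$. If not, let $c$ be its label. In both cases we obtain distinct points $(p_i)_{i\in V(F)}$ such that $f=f_c$ satisfies
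\[
f(p_i,p_j)\ge1\ \text{ for all } i\neq j,\qquad f(p_u,p_v)>1 .
\]

Let $I_i$ be the interval of length $h$ centered at $p_i$. Define $\alpha'$, $\beta'$ and $\tau'_{m,n}$ as before, but with $a\mathbf 1_{I_u}$ and $b\mathbf 1_{I_v}$ in place of $a$ and $b$. Choose $z$ uniformly from $\prod_{i\in S}I_i$ and let $h\to0$. By the Lebesgue point property, $w$, $\alpha'/h$ and $\beta'/h$ converge in probability to constants that are at least $1$, and $\tau'_{1,1}$ converges in probability to $f(p_u,p_v)>1$. Fixing a small $h$, we find $\eta>0$ and a set of $z$ of measure at least $\eta$ on which $w,\alpha',\beta'\ge\eta$ and $\tau'_{1,1}\ge1+\eta$. Restricting the integral for $t(F_{r,r},f)$ and using \eqref{eq:jensen} for $\tau'$, we get
\[
t(F_{r,r},f)\ge\eta^{2r+2}(1+\eta)^{r^2}.
\]
This exceeds $2\Lambda^{2r+1}$ for large $r$.
\end{proof}

To make this uniform, we use the compactness of the space of colorings.

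\begin{fact}[{\cite{LS}; see also \cite[Chapter~17]{LovaszBook}}]\label{fact:compact}
For every sequence of $k$-colorings $(W_1^{(j)},\dots,W_k^{(j)})$, there is a $k$-coloring $(W_1,\dots,W_k)$ such that, along a subsequence, $t(G,W_c^{(j)})\to t(G,W_c)$ for all graphs $G$ and all colors $c$.
\end{fact}

\begin{lemma}\label{lem:far}
For every $\delta>0$ there is $m_2$ such that \eqref{eq:goal} holds whenever $\gamma\ge\delta$ and $m,n\ge m_2$.
\end{lemma}

\begin{proof}
We claim that for colorings with $\gamma\ge\delta$, the integer $r$ in \cref{lem:fixed} can be chosen below a bound $r_0=r_0(F,k,\delta)$. Otherwise, for every $j$ there is a coloring with $\gamma\ge\delta$ and $t(F_{r,r},f_c)\le2\Lambda^{2r+1}$ for all $c$ and all $r\le j$. The parameter $\gamma$ is a linear combination of densities in the graphons $W_c$. Hence the limit given by \cref{fact:compact} has $\gamma\ge\delta$ and satisfies these inequalities for all $r$, contradicting \cref{lem:fixed}.

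Now let $\gamma\ge\delta$, and choose $c$ and $r\le r_0$ as in \cref{lem:fixed}. Let $m,n\ge r_0$ and put $\theta=mn/r^2\ge1$. Since $r\theta\ge\max(m,n)$ and $\alpha,\beta\le\Lambda$, inequality \eqref{eq:jensen} gives
\[
\alpha^m\beta^n\tau_{m,n}\ge\alpha^m\beta^n\tau_{r,r}^\theta\ge\bigl(\Lambda^{-2r}\alpha^r\beta^r\tau_{r,r}\bigr)^\theta .
\]
The measure $\Lambda^{-1}w\,dz$ has total mass at most $1$. So \eqref{eq:formula} and Jensen's inequality yield
\[
t(F_{m,n},f_c)\ge\bigl(\Lambda^{-2r-1}\,t(F_{r,r},f_c)\bigr)^\theta\ge2^{mn/r_0^2}.
\]
All other colors contribute non-negatively, and $\gamma\le2k^4$. Thus \eqref{eq:goal} holds once $m$ and $n$ are large.
\end{proof}

\begin{proof}[Proof of \cref{thm:graphon}]
Take $\delta$ and $m_1$ from \cref{lem:near}, then $m_2$ from \cref{lem:far}, and let $m_0=\max(m_1,m_2)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:main} and \cref{cor:main}]
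Since $F_{m,n}$ contains $F$, \cref{thm:main} follows from \cref{thm:graphon} and \cref{fact:obstructions}.

In \cref{cor:main}, each of (3) and (4) implies (2), and (2) implies (1) by \cref{fact:obstructions}. Assume (1). Replacing every vertex of $F$ by $s$ twins does not change the clique number, and applying \cref{thm:main} to the resulting graph gives (3). For (4), first add to $F$ a new vertex with exactly one neighbor in each component. This gives a connected graph with no new triangles, to which we apply (3). The resulting blow-up contains $F$ as an induced subgraph. It is $s$-connected because deleting fewer than $s$ vertices leaves every class non-empty.
\end{proof}

\section{Proof of \texorpdfstring{\cref{prop:key}}{the key proposition}}\label{sec:key}

In this section $r\ge2$ is an integer to be chosen at the end, and we assume $\gamma\le1$. We stress that the implied constants do not depend on $r$. We write $s_+=\max(s,0)$.

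For a color $c$ and a point $z$, put
\[
\xi(x):=\int U(x,y)\,b(y)\,dy=\sum_{I\subseteq N_v}g_{|I|+1}(x,z_I).
\]
By \cref{lem:basic},
\begin{equation}\label{eq:xi}
\iint\xi(x)^2\,dx\,dz=O(\gamma).
\end{equation}
For $z\in\cG_c$, define the degree function, the centered kernel and its covariance by
\begin{gather*}
D(x):=\int f(x,y)\,d\nu(y)=1+\frac{\xi(x)}\beta,\qquad V(x,y):=f(x,y)-D(x),\\
Q(x,x'):=\int V(x,y)V(x',y)\,d\nu(y).
\end{gather*}
Note that $D\ge0$. Our gain will come from the two non-negative quantities
\[
M_1:=\int(D-1)_+^2\,d\mu,\qquad
M_2:=\iint\bigl(D(x)D(x')\bigr)^{r-2}Q(x,x')^2\,d\mu(x)\,d\mu(x').
\]

\begin{lemma}\label{lem:pointwise}
For $z\in\cG_c$ we have $\tau_{2,r}\ge1+2r(\tau_{1,1}-1)+\binom r2(M_1+M_2)$.
\end{lemma}

\begin{proof}
Since $\int f(x,y)f(x',y)\,d\nu(y)=D(x)D(x')+Q(x,x')$, the binomial theorem gives
\[
\tau_{2,r}=\sum_{j=0}^r\binom rj\iint\bigl(D(x)D(x')\bigr)^{r-j}Q(x,x')^j\,d\mu(x)\,d\mu(x').
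\]
The $j$th double integral equals
\[
\int\Bigl(\int D(x)^{r-j}\prod_{i=1}^jV(x,y_i)\,d\mu(x)\Bigr)^2d\nu^j(\mathbf y)\ge0 .
\]
Keeping only $j=0$ and $j=2$, we obtain
\[
\tau_{2,r}\ge\Bigl(\int D^r\,d\mu\Bigr)^2+\binom r2M_2\ge2\int D^r\,d\mu-1+\binom r2M_2 .
\]
To finish, use $s^r\ge1+r(s-1)+\binom r2(s-1)_+^2$ for $s\ge0$, together with $\int D\,d\mu=\tau_{1,1}$.
\end{proof}

The next lemma bounds the loss from the linear term.

\begin{lemma}\label{lem:linear}
We have $\av{\tau_{1,1}-1}=O(\gamma)$.
\end{lemma}

\begin{proof}
Let $\zeta=\int a(x)\xi(x)\,dx$. By \eqref{eq:xi}, $\int\zeta^2\,dz=O(\gamma)$. On $\cG_c$,
\[
\tau_{1,1}-1=\frac\zeta{\alpha\beta}=\zeta+O\bigl(|\zeta|\,(|\alpha-1|+|\beta-1|)\bigr).
\]
By \cref{lem:good} and Cauchy--Schwarz, the error term contributes $O(\gamma)$. Next,
\[
\int w\,\zeta\,dz=t(F,f)-t(F-uv,f),
\]
where $F-uv$ is $F$ with the edge $uv$ deleted. By \cref{cor:average}, this averages to $O(\gamma)$ over the colors. Since $w\zeta$ is bounded, restricting to $\cG_c$ costs a further $O(\gamma)$.
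\end{proof}

It remains to show that $M_1$ and $M_2$ detect the irregularity of the coloring. For each color, define
\[
\Psi(x,y):=\int w\,a(x)\,b(y)\,dz=\sum_{J\subseteq E(F)\setminus\{uv\}}\int\prod_{ij\in J}U(z_i,z_j)\,dz,
\]
where $z_u=x$ and $z_v=y$ on the right. Every non-empty $J$ in this sum has a vertex in $S$ of some degree $\ell\ge1$. Integrating out that vertex shows that the corresponding term has $L^2$ norm $O(\|g_\ell\|_2)$. Hence
\begin{equation}\label{eq:psi}
\|\Psi-1\|_2=O(\sqrt\gamma).
\end{equation}

\begin{lemma}\label{lem:cycles}
We have $\frac1k\sum_ct(C_4,U_c)=O\bigl(\av{M_2}+r^4\gamma^2\bigr)$.
\end{lemma}

\begin{proof}
For a bounded function $L$ on $[0,1]^2$, not necessarily symmetric, let
\[
\|L\|_{C_4}:=\Bigl(\int L(x,y)L(x',y)L(x,y')L(x',y')\,dx\,dx'\,dy\,dy'\Bigr)^{1/4}.
\]
This is the Schatten $4$-norm of the integral operator with kernel $L$. In particular, it is a norm, it satisfies $\|L\|_{C_4}\le\|L\|_2$, and
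\[
\|\phi(x)L(x,y)\psi(y)\|_{C_4}\le\|\phi\|_\infty\|\psi\|_\infty\|L\|_{C_4}.
\]

Fix a color $c$ and $z\in\cG_c$. Let $X=\{x:D(x)\ge1-1/r\}$, so that $D^{r-2}\ge e^{-1}$ on $X$. Then
\[
M_2\ge e^{-2}\iint_{X\times X}Q^2\,d\mu\,d\mu=\frac{e^{-2}}{(\alpha\beta)^2}\,\Bigl\|\mathbf 1_X(x)\sqrt{a(x)}\,V(x,y)\sqrt{b(y)}\Bigr\|_{C_4}^4 .
\]
As $a$ and $b$ are bounded, the function $L_z(x,y):=\mathbf 1_X(x)a(x)V(x,y)b(y)$ satisfies $\|L_z\|_{C_4}=O(M_2^{1/4})$.

We compare $L_z$ with $a(x)U(x,y)b(y)$. For $x\in X$, their difference has absolute value $a(x)|D(x)-1|b(y)$. For $x\notin X$, their difference is $O(1)$, while $|D(x)-1|>1/r$. In both cases the difference is $O(r|\xi(x)|)$. Therefore
\[
\|a(x)U(x,y)b(y)\|_{C_4}=O\bigl(M_2^{1/4}+r\|\xi\|_2\bigr)\qquad\text{for }z\in\cG_c .
\]
For $z\notin\cG_c$ the left side is $O(1)$.

The pointwise product $U\Psi$ is the integral over $z$ of $w\,a(x)U(x,y)b(y)$. By the triangle inequality, H\"older's inequality, \eqref{eq:xi} and \cref{lem:good},
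\[
\|U\Psi\|_{C_4}\le\int w\,\|a(x)U(x,y)b(y)\|_{C_4}\,dz
=O\biggl(\Bigl(\int_{\cG_c}wM_2\,dz\Bigr)^{1/4}+r\sqrt\gamma\biggr).
\]
On the other hand, \eqref{eq:psi} gives
\[
\|U-U\Psi\|_{C_4}\le\|U(1-\Psi)\|_2=O(\sqrt\gamma).
\]
Add the last two bounds, take fourth powers, and average over the colors.
\end{proof}

The quantity $M_1$ only sees degrees that are too large. This is enough, because a vertex of low degree in one color has high degree in another.

\begin{lemma}\label{lem:degrees}
We have $\frac1k\sum_ct(P_2,U_c)=O\bigl(\av{M_1}+\frac1k\sum_ct(C_4,U_c)+\gamma^2\bigr)$.
\end{lemma}

\begin{proof}
Fix a color, let $d(x)=\int U(x,y)\,dy$, and put
\[
h(x):=\int U(x,y)\Psi(x,y)\,dy=\int w\,a(x)\,\xi(x)\,dz .
\]
The expansion of $\Psi$ writes $h$ as a sum over the sets $J\subseteq E(F)$ that contain $uv$. In each term, $z_u=x$ and all other variables are integrated out.

If some vertex other than $u$ has degree at least two in $J$, then integrating out that vertex shows that the term has $L^2$ norm $O(t(C_4,U)^{1/2})$. Every other $J$ consists of a star with $i\ge1$ edges centered at $u$, together with $j\ge0$ isolated edges, and contributes $d(x)^i\,t(K_2,U)^j$. If $j\ge1$, this has $L^2$ norm $O(\|d\|_2^2)=O(\gamma)$, because $|t(K_2,U)|\le\|d\|_2$. The terms with $j=0$ sum to $d(1+d)^{|N_u|}$, which is at least $d$ wherever $d\ge0$. Consequently,
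\begin{equation}\label{eq:dplus}
\|d_+\|_2\le\|h_+\|_2+O\bigl(t(C_4,U)^{1/2}+\gamma\bigr).
\end{equation}

On $\cG_c$ we have $\xi=\beta(D-1)$, and the complement of $\cG_c$ has measure $O(\gamma)$. So for every $x$,
\[
h_+(x)=O\Bigl(\int_{\cG_c}w\,a(x)\,(D(x)-1)_+\,dz+\gamma\Bigr).
\]
Squaring, applying Cauchy--Schwarz and integrating over $x$ gives
\begin{equation}\label{eq:hplus}
\|h_+\|_2^2=O\Bigl(\int_{\cG_c}wM_1\,dz+\gamma^2\Bigr).
\end{equation}

Finally, write $d_c$ for the function $d$ of color $c$. Since $\sum_cd_c(x)=0$, we have $\sum_cd_c(x)^2=O\bigl(\sum_cd_c(x)_+^2\bigr)$ for every $x$. As $t(P_2,U_c)=\|d_c\|_2^2$, the lemma follows from \eqref{eq:dplus} and \eqref{eq:hplus}.
\end{proof}

\begin{proof}[Proof of \cref{prop:key}]
By \cref{lem:cycles,lem:degrees,lem:linear}, there is a constant $C=C(F,k)\ge1$ such that, for all $r\ge2$ and all colorings with $\gamma\le1$,
\[
\gamma\le C\av{M_1+M_2}+Cr^4\gamma^2\qquad\text{and}\qquad\av{\tau_{1,1}-1}\ge-C\gamma .
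\]
Choose $r$ so large that $\binom r2/(2C)\ge2Cr+1$, and let $\delta=1/(2Cr^4)$. If $\gamma\le\delta$, then $\av{M_1+M_2}\ge\gamma/(2C)$. \cref{lem:pointwise} now gives
\[
\av{\tau_{2,r}}\ge\av1-2Cr\gamma+\binom r2\frac\gamma{2C}\ge\av1+\gamma .\qedhere
\]
\end{proof}

\end{document}
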